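\documentclass{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\sph}{\mathbb{S}^{d-1}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title[Approximation on sphere and ball: a short proof]
{A Short Proof of the Dai--Xu Direct and Inverse Theorems on the Unit Sphere
and the Unit Ball}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Jackson inequality, modulus of smoothness, $K$-functional, Euler
angles, Givens rotations, sphere, ball}
\subjclass[2020]{41A17, 41A27, 41A63}

\begin{abstract}
The theorem of Dai and Xu that characterizes best polynomial approximation on
the unit sphere by differences in the Euler angles is given a short elementary
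proof, for all orders and all $1\le p\le\infty$. The differences are measured in
the seminorm given by the error of best approximation itself. The direct theorem
then follows from Givens elimination, a positive Jackson kernel and a discrete
Landau inequality. The equivalence with the $K$-functional and the corresponding
theorems on the unit ball are deduced from it.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Direct and inverse theorems compare the error of polynomial approximation with
the size of the differences of a function. We are concerned with such theorems
on the unit sphere $\sph$ and the unit ball $\BB^d$ of $\RR^d$, for differences
taken along rotations in the coordinate planes.

\subsection{Approximation on the unit sphere}
Let $d\ge2$ and let $d\sigma$ be the surface measure on $\sph$ with total mass
one. The norm of $L^p(\sph)$ is written $\|\cdot\|_p$, and $L^\infty$ always
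stands for the space of continuous functions. With $\Pi_n$ denoting the
polynomials of degree at most $n$, set
$$
  E_n(f)_p:=\inf_{P\in\Pi_{n-1}}\|f-P\|_p,\qquad n\in\NN,\quad 1\le p\le\infty.
$$

Three moduli of smoothness have been used to describe this quantity; see the
survey \cite{Xu}. The oldest is built from spherical means and was treated by
Rustamov \cite{Rus}, among others. Another, studied by Ditzian \cite{Di1,Di2},
uses the differences $(I-T_Q)^rf$ for all rotations $Q$ close to the identity,
where $T_Qf(x):=f(Qx)$. The third, introduced by Dai and Xu \cite{DX}, keeps only
the rotations $Q_{i,j,\theta}$, which replace $(x_i,x_j)$ by
$$
  (x_i\cos\theta-x_j\sin\theta,\ x_i\sin\theta+x_j\cos\theta)
$$
and fix the other coordinates. It is defined by
\begin{equation}\label{modulus}
  \omega_r(f,t)_p:=\max_{1\le i<j\le d}\ \sup_{|\theta|\le t}
  \|\triangle_{i,j,\theta}^rf\|_p,
  \qquad \triangle_{i,j,\theta}:=I-T_{Q_{i,j,\theta}}.
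\end{equation}
The main theorem of Dai and Xu \cite[Theorem 3.4]{DX} consists of the Jackson
inequality
\begin{equation}\label{intro-Jackson}
  E_n(f)_p\le c\,\omega_r(f,n^{-1})_p,\qquad n,r\in\NN,\quad 1\le p\le\infty,
\end{equation}
and its weak converse. The converse is routine. The inequality
\eqref{intro-Jackson} is not, and it is stronger than Ditzian's because fewer
rotations appear on the right.

The proof of \eqref{intro-Jackson} in \cite{DX} has four ingredients. The first
is an operator $V_n$, defined by a smoothly truncated expansion in spherical
harmonics, together with the localization estimate for its kernel from \cite{BD}.
The second is a bound for a weighted double integral of $|f(x)-f(y)|^p$, obtained
by covering the sphere with charts and changing variables several times
\cite[Lemma 3.2]{DX}. The third is a separate geometric argument for $p=\infty$
\cite[Lemma 2.8]{DX}. The fourth is an induction on $r$, adapted from
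\cite{Dai,DD}, which applies Marchaud's inequality to $f-V_nf$. The monograph
\cite[Chapter 4]{DXbook} follows the same route, and we know of no shorter one in
the literature.

The proof given here rests on two observations. First, a rotation close to the
identity is a product of $d(d-1)/2$ rotations $Q_{i,j,\theta}$ with small angles.
Factoring the rotation, instead of joining pairs of points, replaces the double
integral and the argument for $p=\infty$ by the triangle inequality. Second,
$E_n(\cdot)_p$ is a rotation invariant seminorm, and the whole proof can be run
in this seminorm. Polynomials then count as zero, so nothing has to be subtracted
from $f$ and no operator has to reproduce polynomials. A power of the Fej\'er
kernel settles $r=1$, and a telescoping identity passes from $r$ to $r+1$.
Spherical harmonics, the operator $V_n$, its localization estimate and Marchaud's
inequality are not needed, and the constant does not depend on $p$.

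The individual tools are classical. The factorization is Givens elimination
\cite{Gi}. A factorization without control of the angles is used in
\cite[Lemma 3.2]{DX} for distant pairs of points, and products of one-parameter
groups underlie Pesenson's treatment of mixed moduli of smoothness (see
\cite{Pe}). Positive polynomial kernels on spheres and compact groups go back to
\cite{NS,Ra,CK}, and averages of rotations are used for Jackson inequalities in
\cite{DD}. Raising the order by absorbing a small term is the idea of the
induction in \cite{Dai,DD,DX}. Regarding best approximation as a shift invariant
seminorm is familiar for periodic functions, for instance from the work of Zhuk
\cite{Zh}. Our contribution is to combine these tools so that the technical parts
of the earlier proof drop out.

\subsection{Approximation on the unit ball}
For the weights $(1-\|x\|^2)^{\mu-1/2}$ with $2\mu+1\in\NN$, Dai and Xu
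transferred their theorem and the equivalence with a $K$-functional to the ball
\cite[Theorems 5.5 and 5.8]{DX}. We recover both results by their lifting to a
sphere, with a symmetrization in place of the reproducing kernels. Their results
on doubling weights and on moduli of Ditzian--Totik type are not revisited.

\subsection{Organization of the paper}
Section 2 contains the lemmas, Section 3 the theorems on the sphere, and Section
4 those on the ball. The complete proof of \eqref{intro-Jackson} consists of
Lemmas \ref{lem:Givens}--\ref{lem:Landau} and the first half of the proof of
Theorem \ref{thm:main}. The only result quoted from approximation theory is
Bernstein's inequality for trigonometric polynomials, and it is not used for
\eqref{intro-Jackson}.

The letter $c$ stands for positive constants, not always the same, that depend
at most on $d$ and $r$ (and on $\mu$ in Section 4). The notation $A\sim B$ means
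$c^{-1}B\le A\le cB$.

\section{Rotations and Differences in Euler Angles}

\subsection{Factorization of a rotation}
Put $N:=d(d-1)/2$. Let $|A|$ be the Hilbert--Schmidt norm of a matrix $A$, and
for $Q\in SO(d)$ let
$$
  \rho(Q):=\frac{|I-Q|}{2\sqrt d},\qquad\text{so that}\qquad
  1-2\rho(Q)^2=\frac{\tr Q}{d}.
$$
Then $0\le\rho\le1$, $\rho(QR)\le\rho(Q)+\rho(R)$ and
$\rho(Q_{i,j,\theta})\le|\theta|$.

\begin{lem}\label{lem:Givens}
Every $Q\in SO(d)$ is a product of $N$ rotations $Q_{i,j,\theta}$ with $i<j$ and
$|\theta|\le c\,\rho(Q)$.
\end{lem}

\begin{proof}
Start from $A=Q$ and run through the pairs $i<j$ in lexicographic order. At the
pair $(i,j)$, let $\theta\in[-\pi,\pi]$ be an argument of the complex number
$z=a_{ii}+\sqrt{-1}\,a_{ji}$, with $\theta=0$ if $z=0$, and replace $A$ by
$Q_{i,j,-\theta}A$. This turns $(a_{ii},a_{ji})$ into $(|z|,0)$ and keeps the
zeros created earlier. The final matrix lies in $SO(d)$, is upper triangular, and
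has $a_{ii}\ge0$ for $i<d$. It is therefore the identity, which gives the
factorization.

Now $|z-1|\ge|\sin\theta|$ if $|\theta|\le\pi/2$, and $|z-1|\ge1$ otherwise.
Hence $|\theta|\le\pi|z-1|\le c\,\rho(A)$. In particular, each of the $N$ steps
increases $\rho(A)$ by at most a constant factor, so all the angles are bounded
by $c\,\rho(Q)$.
\end{proof}

\subsection{A Jackson kernel on the rotation group}
Integrals over compact groups are taken with respect to the Haar probability
measure. The group $SO(d)$ is a compact $N$-dimensional submanifold of
$\RR^{d\times d}$, and its Haar measure is the normalized surface measure. Thus
\begin{equation}\label{volume}
  \operatorname{meas}\{Q:\rho(Q)\le t\}\sim t^N,\qquad 0<t\le1.
\end{equation}

\begin{lem}\label{lem:kernel}
For each $n\in\NN$ there is a continuous probability density $J_n$ on $SO(d)$
such that
\begin{enumerate}[\rm(i)]
\item $\int(1+n\rho(Q))J_n(Q)\,dQ\le c$;
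\item $L_nf:=\int J_n(Q)\,T_Qf\,dQ$ belongs to $\Pi_{n-1}$ for every
$f\in C(\sph)$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\ell=N+1$ and $m=\lceil n/\ell\rceil$. Write $\rho(Q)=\sin\phi$ with
$0\le\phi\le\pi/2$, and define
$$
  G(Q):=\left(\frac{\sin m\phi}{m\sin\phi}\right)^{2\ell},\qquad
  J_n:=G\Big/\int G\,dQ.
$$

(i) We have $G\ge(2/\pi)^{2\ell}$ where $\rho\le1/m$, and
$G\le c(1+m\rho)^{-2\ell}$ everywhere. Applying \eqref{volume} to the set
$\rho\le1/m$ and to the shells $k-1\le m\rho\le k$, we get
$$
  \int G\,dQ\ge c\,m^{-N},\qquad
  \int(1+m\rho)G\,dQ\le c\sum_{k=1}^m k^{1-2\ell}\Big(\frac km\Big)^N
  \le c\,m^{-N}.
$$
Since $n\le\ell m$, this gives (i).

(ii) The Fej\'er kernel $(\sin m\phi/\sin\phi)^2$ is a polynomial of degree $m-1$
in $\cos2\phi=\tr Q/d$. Hence $J_n(Q)=q(\tr Q)$ for a polynomial $q$ of degree
$\ell(m-1)<n$. Let $H_x\subset SO(d)$ be the stabilizer of $x\in\sph$. By
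invariance of the Haar measure,
$$
  L_nf(x)=\int f(Qx)\left[\int_{H_x}J_n(Qh)\,dh\right]dQ.
$$
The bracket is the mean of $J_n$ over the rotations that send $x$ to $y=Qx$.
Choose an orthonormal basis in which $x=e_1$ and
$y=e_1\cos\theta+e_2\sin\theta$. In this basis those rotations are the matrices
$Q_{1,2,\theta}h$ with $h\in H_{e_1}$, and
$$
  \tr(Q_{1,2,\theta}h)=(1+h_{22})\cos\theta+\sum_{k=3}^dh_{kk}.
$$
The trace does not depend on the basis, and $\cos\theta=\langle x,y\rangle$. So
the bracket equals $\kappa(\langle x,y\rangle)$, where $\kappa$ is a fixed
polynomial of degree less than $n$. As $Qx$ is uniformly distributed on the
sphere, $L_nf(x)=\int f(y)\kappa(\langle x,y\rangle)\,d\sigma(y)$, which belongs
to $\Pi_{n-1}$.
\end{proof}

\subsection{Properties of the differences}
The next lemma is the discrete form of Landau's inequality between a function and
its first two derivatives.

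\begin{lem}\label{lem:Landau}
Let $E$ be a seminorm on a vector space, let $T$ be a linear map with
$E(Tg)=E(g)$ for all $g$, and let $\triangle=I-T$. Then
$$
  E(\triangle g)\le\frac2m\,E(g)+\frac m2\,E(\triangle^2g),\qquad m\in\NN.
$$
\end{lem}

\begin{proof}
From $I-T^k=(I+T+\dots+T^{k-1})\triangle$ we obtain
$$
  m\,\triangle g=(I-T^m)g+\sum_{k=0}^{m-1}(I-T^k)\triangle g
  \quad\text{and}\quad
  E\big((I-T^k)\triangle g\big)\le k\,E(\triangle^2g).
$$
Hence $mE(\triangle g)\le2E(g)+\binom m2E(\triangle^2g)$.
\end{proof}

The inverse theorem and the $K$-functional also require the angular derivatives
$D_{i,j}:=x_j\partial_i-x_i\partial_j$. The following estimates are standard
(compare \cite[Lemma 2.6]{DX}). We derive them from Bernstein's inequality
\cite[Chapter 4]{DL}: if $\tau$ is a trigonometric polynomial of degree at most
$n$, then $\|\tau'\|_{L^p[0,2\pi]}\le n\|\tau\|_{L^p[0,2\pi]}$ for
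$1\le p\le\infty$.

\begin{lem}\label{lem:Bernstein}
Let $1\le i<j\le d$, $1\le p\le\infty$ and $n,r\in\NN$. For $g\in C^r(\sph)$ and
$P\in\Pi_n$,
\begin{enumerate}[\rm(i)]
\item $\|\triangle_{i,j,\theta}^rg\|_p\le|\theta|^r\|D_{i,j}^rg\|_p$;
\item $\|D_{i,j}^rP\|_p\le n^r\|P\|_p$;
\item $\|D_{i,j}^rP\|_p\le(2n)^r\|\triangle_{i,j,1/n}^rP\|_p$.
\end{enumerate}
\end{lem}

\begin{proof}
We omit the indices $i,j$. The operators $D$ and $\triangle_\theta$ commute and
preserve $\Pi_n$, so it suffices to take $r=1$. Part (i) follows from
$\triangle_\theta g=\int_0^\theta T_{Q_s}Dg\,ds$. For (ii), apply Bernstein's
inequality to $\theta\mapsto P(Q_\theta x)$ and take the $L^p$ norm in $x$.
Finally, (i) and (ii) give
$$
  \|n^{-1}DP-\triangle_{1/n}P\|_p
  =\Big\|\int_0^{1/n}\triangle_sDP\,ds\Big\|_p
  \le\frac{\|D^2P\|_p}{2n^2}\le\frac{\|DP\|_p}{2n},
$$
which implies (iii).
\end{proof}

\section{Approximation on the Unit Sphere}

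\subsection{Direct and inverse theorems}
The following is \cite[Theorem 3.4]{DX}. There the converse is stated with
$E_{k-1}(f)_p$, which is at least $E_k(f)_p$.

\begin{thm}\label{thm:main}
Let $d\ge2$, $r\in\NN$ and $1\le p\le\infty$. For all $f\in L^p(\sph)$ and
$n\in\NN$,
\begin{equation}\label{Jackson}
  E_n(f)_p\le c\,\omega_r(f,n^{-1})_p
\end{equation}
and
\begin{equation}\label{inverse}
  \omega_r(f,n^{-1})_p\le c\,n^{-r}\sum_{k=1}^nk^{r-1}E_k(f)_p,
\end{equation}
where $c$ depends only on $d$ and $r$.
\end{thm}

\begin{proof}
Both sides of \eqref{Jackson} are continuous in $f\in L^p$, so we may assume that
$f$ is continuous. Fix $n$ and $p$, and write $E(g):=E_n(g)_p$. This is a
seminorm that vanishes on $\Pi_{n-1}$ and is bounded by $\|\cdot\|_p$. It is
rotation invariant, because rotations preserve both $\|\cdot\|_p$ and
$\Pi_{n-1}$. Set
$$
  \Omega_k:=\max_{1\le i<j\le d}\ \sup_{|\theta|\le1/n}
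  E(\triangle_{i,j,\theta}^kf),\qquad k=0,1,2,\dots.
$$
Then $\Omega_0=E_n(f)_p$ and $\Omega_r\le\omega_r(f,n^{-1})_p<\infty$. It is
enough to prove that $\Omega_0\le c\,\Omega_r$.

{\it Step 1.} Let $\delta(Q):=E(f-T_Qf)$. Since
$f-T_{QR}f=(f-T_Rf)+T_R(f-T_Qf)$, we have $\delta(QR)\le\delta(Q)+\delta(R)$.
Cutting $\theta$ into $\lfloor n|\theta|\rfloor+1$ equal parts gives
$\delta(Q_{i,j,\theta})\le(1+n|\theta|)\Omega_1$. By Lemma \ref{lem:Givens},
therefore,
$$
  \delta(Q)\le c\,(1+n\rho(Q))\,\Omega_1,\qquad Q\in SO(d).
$$
Lemma \ref{lem:kernel} and Minkowski's inequality for the continuous seminorm $E$
now yield
$$
  \Omega_0=E(f-L_nf)\le\int\delta(Q)J_n(Q)\,dQ\le a\,\Omega_1,
$$
where $a$ is a positive integer that depends only on $d$.

{\it Step 2.} Suppose that $\Omega_{k-1}\le b\,\Omega_k$ for some $k,b\in\NN$.
Apply Lemma \ref{lem:Landau} with $T=T_{Q_{i,j,\theta}}$,
$g=\triangle_{i,j,\theta}^{k-1}f$ and $m=4b$, and take the supremum over $i<j$
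and $|\theta|\le1/n$. This gives
$$
  \Omega_k\le\frac1{2b}\,\Omega_{k-1}+2b\,\Omega_{k+1}
  \le\frac12\,\Omega_k+2b\,\Omega_{k+1},
$$
that is, $\Omega_k\le4b\,\Omega_{k+1}$. Starting from Step 1, we conclude that
$\Omega_{k-1}\le4^{k-1}a\,\Omega_k$ for every $k\in\NN$. Hence
$\Omega_0\le2^{r(r-1)}a^r\,\Omega_r$, and \eqref{Jackson} is proved.

For \eqref{inverse} we use Bernstein's dyadic argument. Let $2^s\le n<2^{s+1}$
and let $P_\nu\in\Pi_{2^\nu-1}$ be a best approximant to $f$. Then $P_0$ is
constant and $\|P_\nu-P_{\nu-1}\|_p\le2E_{2^{\nu-1}}(f)_p$. For $|\theta|\le1/n$,
parts (i) and (ii) of Lemma \ref{lem:Bernstein} give
\begin{align*}
  \|\triangle_{i,j,\theta}^rf\|_p
  &\le2^r\|f-P_s\|_p+n^{-r}\sum_{\nu=1}^s2^{\nu r}\|P_\nu-P_{\nu-1}\|_p\\
  &\le c\,n^{-r}\sum_{\nu=0}^s2^{\nu r}E_{2^\nu}(f)_p.
\end{align*}
Since $E_k(f)_p$ is nonincreasing in $k$, the $\nu$-th term of the last sum is at
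most $2^r\sum_{2^{\nu-1}<k\le2^\nu}k^{r-1}E_k(f)_p$. This proves \eqref{inverse}.
\end{proof}

\begin{rem}
Steps 1 and 2 apply to every continuous, rotation invariant seminorm $E$ on
$C(\sph)$ that vanishes on $\Pi_{n-1}$. So \eqref{Jackson} holds, with the same
constant, in every Banach space in which $C(\sph)$ is continuously and densely
embedded and whose norm is rotation invariant.
\end{rem}

\subsection{Equivalence with the $K$-functional}
The $K$-functional of \cite{DX} is
$$
  K_r(f,t)_p:=\inf_{g\in C^r(\sph)}
  \Big\{\|f-g\|_p+t^r\max_{1\le i<j\le d}\|D_{i,j}^rg\|_p\Big\}.
$$
We obtain \cite[Theorem 3.6]{DX} by taking a best approximant for $g$.

\begin{thm}\label{thm:K}
Let $r\in\NN$, $1\le p\le\infty$ and $f\in L^p(\sph)$. Then
$$
  \omega_r(f,t)_p\sim K_r(f,t)_p,\qquad 0<t\le1.
$$
\end{thm}

\begin{proof}
Writing $f=(f-g)+g$ and using Lemma \ref{lem:Bernstein}(i), we get
$\omega_r(f,t)_p\le2^rK_r(f,t)_p$. Conversely, let $n=\lceil1/t\rceil$, so that
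$1/n\le t\le2/n$, and let $P\in\Pi_{n-1}$ be any best approximant to $f$. By
Lemma \ref{lem:Bernstein}(iii),
$$
  t^r\|D_{i,j}^rP\|_p\le4^r\|\triangle_{i,j,1/n}^rP\|_p
  \le4^r\omega_r(f,n^{-1})_p+8^rE_n(f)_p.
$$
Together with \eqref{Jackson}, this shows that
\begin{equation}\label{realization}
  \|f-P\|_p+t^r\max_{1\le i<j\le d}\|D_{i,j}^rP\|_p\le c\,\omega_r(f,t)_p,
\end{equation}
and the left side is at least $K_r(f,t)_p$.
\end{proof}

\section{Approximation on the Unit Ball}

\subsection{Preliminaries}
Let $d,m\in\NN$, $\mu=(m-1)/2$ and $W_\mu(x):=(1-\|x\|^2)^{\mu-1/2}$. We
normalize all measures to have mass one, which affects only the constants. Let
$\|\cdot\|_{p,\mu}$ be the norm of $L^p(\BB^d,W_\mu)$, and let $E_n(f)_{p,\mu}$
be the distance from $f$ to $\Pi_{n-1}$ in this norm. Let $\|\cdot\|_*$ be the
norm of $L^p(\BB^{d+1},W_{\mu-1/2})$ if $m\ge2$, and of $L^p(\mathbb{S}^d)$ if
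$m=1$. With $\widetilde f(x,x_{d+1}):=f(x)$, the modulus and the $K$-functional
of \cite[Section 5]{DX} are
\begin{align*}
  \omega_r(f,t)_{p,\mu}&:=\sup_{|\theta|\le t}\max\Big\{
    \max_{i<j\le d}\|\triangle_{i,j,\theta}^rf\|_{p,\mu},\
    \max_{i\le d}\|\triangle_{i,d+1,\theta}^r\widetilde f\|_*\Big\},\\
  K_r(f,t)_{p,\mu}&:=\inf_{g\in C^r(\BB^d)}\Big\{\|f-g\|_{p,\mu}
    +t^r\max_{i<j\le d}\|D_{i,j}^rg\|_{p,\mu}
    +t^r\max_{i\le d}\|D_{i,d+1}^r\widetilde g\|_*\Big\}.
\end{align*}
As in \cite{DX}, we lift $f$ to the function $F(x,x'):=f(x)$ on
$\mathbb{S}^{d+m-1}$, where $x\in\BB^d$ and $x'\in\RR^m$.

\begin{lem}\label{lem:lift}
For $f\in L^p(\BB^d,W_\mu)$, $1\le p\le\infty$,
$$
  \omega_r(f,t)_{p,\mu}=\omega_r(F,t)_p
  \qquad\text{and}\qquad E_n(f)_{p,\mu}=E_n(F)_p.
$$
Moreover, $F$ has a best approximant that is a polynomial in $x$ alone of degree
less than $n$.
\end{lem}

\begin{proof}
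The projections of $\mathbb{S}^{d+m-1}$ onto the first $d$ and the first $d+1$
coordinates carry $d\sigma$ to the measures that define $\|\cdot\|_{p,\mu}$ and
$\|\cdot\|_*$. Hence $\|\triangle_{i,j,\theta}^rF\|_p$ equals
$\|\triangle_{i,j,\theta}^rf\|_{p,\mu}$ if $j\le d$, equals
$\|\triangle_{i,d+1,\theta}^r\widetilde f\|_*$ if $i\le d<j$ (by symmetry in the
coordinates of $x'$), and vanishes if $i>d$. This is the first identity.

Next, let $P\in\Pi_{n-1}$ be a best approximant to $F$, and average $P(x,Rx')$
over $R\in O(m)$. Since $F$ does not depend on $x'$, the error does not increase.
A monomial in $x'$ of odd degree averages to zero, and one of degree $2k$
averages to a multiple of $\|x'\|^{2k}=(1-\|x\|^2)^k$. So the average is a
polynomial in $x$ of degree less than $n$, and the remaining claims follow.
\end{proof}

\subsection{Best approximation and $K$-functional}

\begin{thm}
Let $\mu=(m-1)/2$ with $m\in\NN$, let $r\in\NN$ and $1\le p\le\infty$, and let
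$f\in L^p(\BB^d,W_\mu)$. Then, for $n\in\NN$,
$$
  E_n(f)_{p,\mu}\le c\,\omega_r(f,n^{-1})_{p,\mu},\qquad
  \omega_r(f,n^{-1})_{p,\mu}\le c\,n^{-r}\sum_{k=1}^nk^{r-1}E_k(f)_{p,\mu},
$$
and $\omega_r(f,t)_{p,\mu}\sim K_r(f,t)_{p,\mu}$ for $0<t\le1$.
\end{thm}

\begin{proof}
By Lemma \ref{lem:lift}, the two inequalities are Theorem \ref{thm:main} for $F$.
The identification of norms in the proof of that lemma holds for $D_{i,j}^r$ as
well. It gives $K_r(F,t)_p\le K_r(f,t)_{p,\mu}$, and so
$\omega_r(f,t)_{p,\mu}\le c\,K_r(f,t)_{p,\mu}$ by Theorem \ref{thm:K}. The
reverse inequality follows from \eqref{realization}, applied to $F$ and to a best
approximant that depends on $x$ alone.
\end{proof}

\end{document}
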